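\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}

\begin{document}

\title{Sites, Sparsity, Summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally finite graph which is planar, or merely contains no
subdivision of some finite complete graph, and in which any $n$ vertices have
at least $\psi(n)$ outside neighbors. If $\sum_j 1/\psi(2^j)<\infty$ then site
percolation on $G$ has $p_c<1$. The condition on $\psi$ is sharp, already for
subgraphs of $\mathbb{Z}^2$. For general locally finite graphs no sublinear
$\psi$ suffices, so the site form of a question of Benjamini and Schramm has a
negative answer. The answer becomes positive if the isoperimetric inequality
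is required to add up over components.
\end{abstract}
\maketitle

Benjamini and Schramm asked \cite[question 2]{BS96} whether a graph of
isoperimetric dimension $>1$ must have $p_c<1$. Our graphs are simple and,
unless called finite, they are infinite, connected and locally finite. For a
set of vertices $S$, let $\partial S$ be the set of \emph{vertices} outside $S$
with a neighbor in $S$. We consider inequalities of the form
\begin{equation}\label{eq:iso}
|\partial S|\geq\psi(|S|)\qquad\text{for every finite non-empty }S,
\end{equation}
where $\psi$ is always positive and non-decreasing. Dimension $>1$ means that
\eqref{eq:iso} holds with $\psi(n)=cn^{\epsilon}$ for some $c,\epsilon>0$. The
question can be asked for site percolation, as in \cite{BS96}, or for bond
percolation with edge boundaries. The two forms are equivalent when the degrees
are bounded.

The case $\psi(n)=cn$ is \cite[theorem 2]{BS96}. Kozma \cite{K07} treated planar
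graphs with polynomial growth and no vertex accumulation points, and Teixeira
\cite{T16} treated graphs with polynomial growth and a local isoperimetric
inequality. Dimension $>4$ was handled in \cite{DGRSY20} and dimension $>2$ in
\cite{EST25}. The bond form was then settled in \cite{C26a,C26b} (we rely on the
account of these notes in \cite{HST26}): it is enough that edge boundaries obey
\eqref{eq:iso} with
\begin{equation}\label{eq:sum}
\sum_{j\geq0}\frac{1}{\psi(2^{j})}<\infty .
\end{equation}
Hartarsky, Severo and Teixeira \cite{HST26} extended this to weighted graphs.
Less is known for sites when the degrees are unbounded. Bassil showed that the
cut-set theorems of \cite{EST25} fail in that setting \cite{B26a}, and recovered
one of them under a transience assumption for degree-dependent conductances
\cite{B26b}. Here we prove the site form for all planar graphs, show that
\eqref{eq:sum} is the exact condition, and disprove the site form in general.

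\begin{thm}\label{thm:main}
Let $G$ be planar or, more generally, contain no subdivision of the complete
graph $K_t$ for some $t$. Assume \eqref{eq:iso} and \eqref{eq:sum}. Then there
is a $C$ such that, for all $n$, every vertex has at most $C^n$ minimal vertex
cut-sets of size $n$, and site percolation on $G$ satisfies $p_c<1$.
\end{thm}

A vertex cut-set of $o$ is a set of vertices $\pi\not\ni o$ such that $o$ is in
a finite component of $G\setminus\pi$. Minimal refers to inclusion. Nothing is
assumed about growth, degrees or the embedding. Since
$p_c^{\rm bond}\leq p_c^{\rm site}$ \cite[theorem 1.33]{G99}, theorem
\ref{thm:main} contains the theorem of \cite{K07}, whose growth condition bounds
the degrees. It also covers every graph of bounded degree. Neither
\eqref{eq:sum} nor the excluded subdivision can be dispensed with.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}
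\item[(a)] If $\psi(n)/\sqrt n$ is non-increasing and \eqref{eq:sum} fails, then
some subgraph of $\mathbb{Z}^2$ satisfies \eqref{eq:iso} for a positive multiple
of $\psi$ and has $p_c=1$, both for bonds and for sites.
\item[(b)] If $\psi(n)=o(n)$, then some graph satisfies \eqref{eq:iso} for a
positive multiple of $\psi$ and has $p_c=1$ for sites.
\end{enumerate}
\end{thm}

The regularity in (a) is harmless, as any $\psi$ satisfying \eqref{eq:sum} has a
minorant with this regularity which still satisfies \eqref{eq:sum} (see below).
So \eqref{eq:sum} is optimal in theorem \ref{thm:main}, in the bond theorem of
\cite{C26b,HST26}, and even among the graphs of \cite{K07}. For instance, a
profile of order $\log n\log\log n$ does not force $p_c<1$. Part (b) with
$\psi(n)=n/\log(n+2)$ gives a graph of infinite isoperimetric dimension with no
site percolation at any $p<1$. It also shows that, for general graphs, the
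linear profile in \cite[theorem 2]{BS96} cannot be weakened at all.

What goes wrong in (b) is that many separate sets share the same few boundary
vertices. This cannot happen with edge boundaries, since an edge has only two
ends. Once it is ruled out, no structural assumption is needed.

\begin{thm}\label{thm:general}
Let $G$ be any graph such that every finite set $S$, with connected components
$S_1,\dots,S_m$, satisfies $|\partial S|\geq\sum_i\psi(|S_i|)$. If
$\sum_{j}\log(j+2)/\psi(2^j)<\infty$, in particular if $\psi(n)=cn^\epsilon$,
then both conclusions of theorem \ref{thm:main} hold.
\end{thm}

The hypothesis is a relative of Chv\'atal's toughness \cite{Ch73}. We do not
know whether the factor $\log(j+2)$ can be removed. By theorem
\ref{thm:sharp}(a), nothing more than that could be gained.

We deduce theorems \ref{thm:main} and \ref{thm:general} from one counting
statement. Call $\psi$ \emph{regular} if $\psi(n)/\sqrt n$ is non-increasing,
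and write $\psi_j=\psi(2^j)$. Let $r\in\{1,2\}$, and let each edge of a graph
$H$ be given at least one and at most $r$ \emph{keys}. Different edges may share
keys. (For $r=1$ these are the hedge graphs of \cite{GKP17}.) A set of keys $Z$
\emph{blocks} an edge if it contains one of its keys. Let $H_Z$ be $H$ with the
blocked edges deleted, and call $Z$ a \emph{cut-set} of $o$ if the component of
$o$ in $H_Z$ is finite.

\begin{prop*}
Let $\psi$ be regular, and assume that for every finite set of keys $Z$,
\begin{equation}\label{eq:add}
\sum_{K}\psi(|K|)\leq|Z|,
\end{equation}
the sum being over the finite components of $H_Z$. Assume also that
\[
\sigma:=\sum_{j\geq0}\frac{1+(r-1)\log(1+\psi_j)}{\psi_j}<\infty .
\]
Then every vertex has at most $e^{(2+200\sigma)n}$ minimal cut-sets of size $n$.
\end{prop*}

Giving each edge its own key recovers the unweighted bond theorem. Our starting
point is the method behind that theorem: Karger's random contraction
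\cite{Ka93}, applied as in \cite{C26a} to the smallest clusters first, finds any
given cut-set with probability at least $e^{-Cn}$. With shared keys this breaks
down, because many clusters can run into the same key. We therefore balance the
random choices, and let all clusters consult one common sample of keys. We also
allow clusters which are almost cut off to merge wrongly, and repair the errors
afterwards. (Almost detached pieces are also treated separately in
\cite{HST26}, by other means.)

\begin{proof}
Say that $Z$ \emph{seals} a finite non-empty set $T$ if it blocks every edge
leaving $T$. Say that $T$ has \emph{level} $j$ if $2^j\leq|T|<2^{j+1}$. We shall
use \eqref{eq:add} in the following form. If $\mathcal T$ is a finite family of
sets sealed by $Z$, in which sets of equal level are disjoint, then
\begin{equation}\label{eq:nested}
\sum_{T\in\mathcal T}\psi(|T|)\leq5|Z|.
\end{equation}
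Indeed, let $x$ lie in some member of $\mathcal T$ and let $K$ be its component
in $H_Z$. Every member containing $x$ contains $K$, and there is at most one of
each level. By regularity,
\[
\sum_{T\ni x}\frac{\psi(|T|)}{|T|}
\leq\frac{\psi(|K|)}{\sqrt{|K|}}\sum_{T\ni x}\frac1{\sqrt{|T|}}
\leq\frac{\psi(|K|)}{|K|}\Big(1+\sum_{i\geq0}2^{-i/2}\Big)
\leq5\,\frac{\psi(|K|)}{|K|}.
\]
Summing over $x$ and applying \eqref{eq:add} gives \eqref{eq:nested}.

Fix $o$ and $n$. If $\pi$ is a cut-set of $o$ of size $n$, the component $S$ of
$o$ in $H_\pi$ has $\psi(|S|)\leq n$. Since $\psi\to\infty$, one finite set $W$
contains all such $S$. Let $\mathcal K$ be the finite set of keys of the edges
that meet $W$. Whenever we say ``first'', we refer to orderings fixed in
advance.

\medskip\noindent\emph{The random contraction.}
We construct random partitions $\mathcal P_0,\mathcal P_1,\dots$ of $V(H)$,
without reference to any cut-set. One part contains $V(H)\setminus W$, and the
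other parts are called \emph{tiles}. The partition $\mathcal P_0$ consists of
$V(H)\setminus W$ and the singletons of $W$. In round $j$ the tiles of
$\mathcal P_j$ of level $j$ are \emph{active}. Each active tile chooses an edge
leaving it, and $\mathcal P_{j+1}$ is obtained by merging the parts joined by
chosen edges. By induction every tile of $\mathcal P_j$ has at least $2^j$
vertices. Hence $\mathcal P_J=\{V(H)\}$ once $2^J>|W|$, and there we stop.

To define the choices in round $j$, we need for each active $T$ a probability
measure $\mu_T$ on the edges leaving $T$, such that
\begin{equation}\label{eq:load}
\sum_{T\text{ active}}\mu_T\{e:k\text{ is a key of }e\}\leq\frac{10}{\psi_j}
\qquad\text{for every }k\in\mathcal K.
\end{equation}
By the minimax theorem, such measures exist provided $\sum_Tm_T\leq10/\psi_j$
for every probability vector $(y_k)_{k\in\mathcal K}$, where $m_T$ is the
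minimum, over the edges $e$ leaving $T$, of the total $y$-weight of the keys of
$e$. Now if $m_T>s$ then $T$ is sealed by $Z_s=\{k:y_k>s/2\}$. By
\eqref{eq:nested} there are at most $5|Z_s|/\psi_j$ such tiles. Integrating over
$s>0$ and using $\int_0^\infty|Z_s|\,ds=2$ gives the required bound.

Let $R\subset\mathcal K$ contain each key independently with probability
$\rho=1-e^{-1/\psi_j}$, and let each active $T$ independently draw an edge $e_T$
from $\mu_T$. Fresh randomness is used in every round. If some edge leaving $T$
has all of its keys in $R$, then $T$ chooses the first such edge. Otherwise $T$
chooses $e_T$.

\medskip\noindent\emph{Marking.}
Fix a minimal cut-set $\pi$ of size $n$, and let $S$ be the component of $o$ in
$H_\pi$. Alongside the contraction we maintain a set of keys $Z$, initially
$\pi$, and we mark certain tiles. In round $j$, before the random choices are
made, repeat the following for as long as possible. Take the first pair $(T,Y)$
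in which $T$ is an unmarked active tile, $Y\subset\mathcal K$ has at most
$\psi_j/10$ elements, and $Z\cup Y$ seals $T$. Mark $T$ and replace $Z$ by
$Z\cup Y$.

At any moment, let $M$ be the sum of $\psi_{\operatorname{level}(T)}$ over the
tiles marked so far. These tiles are all sealed by $Z$, so $M\leq5|Z|$ by
\eqref{eq:nested}. On the other hand $|Z|\leq n+M/10$. Hence at all times
\begin{equation}\label{eq:budget}
M\leq10n,\qquad|Z|\leq2n .
\end{equation}
Call round $j$ \emph{good for $\pi$} if every unmarked active tile chooses an
edge not blocked by $Z$, where $Z$ is taken after the marking of that round. We
claim that
\begin{equation}\label{eq:good}
\mathbb P(\text{all rounds are good for }\pi)\geq e^{-180\sigma n}.
\end{equation}

Condition on the rounds before round $j$. This determines $Z$ and the marks. Let
$\beta_T$ be the $\mu_T$-measure of the blocked edges. By \eqref{eq:load} and
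\eqref{eq:budget}, $\sum_T\beta_T\leq20n/\psi_j$. Call $T$ \emph{heavy} if
$\beta_T>1/2$. There are at most $40n/\psi_j$ heavy tiles. The round is good if
the following three independent events occur:
\begin{enumerate}
\item[(i)] $R\cap Z=\emptyset$;
\item[(ii)] $e_T$ is unblocked for every active $T$ which is not heavy;
\item[(iii)] every heavy unmarked $T$ has a leaving edge with all its keys in
$R\setminus Z$.
\end{enumerate}
Event (i) has probability at least $e^{-2n/\psi_j}$. Since
$1-\beta\geq4^{-\beta}$ on $[0,1/2]$, event (ii) has probability at least
$4^{-20n/\psi_j}$. For (iii), let $T$ be active and unmarked. Take a maximal
family of unblocked edges leaving $T$ with pairwise disjoint sets of keys, and
let $g$ be its size. The keys of these edges, together with $Z$, seal $T$. Since
$T$ was not marked, $2g>\psi_j/10$. In particular $g\geq1$, and so
$21g\geq1+\psi_j$. Also $\rho\geq1/(1+\psi_j)$. Thus one of the $g$ edges has
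all its keys in $R$ with probability at least
\[
1-\exp(-g\rho^{r})\geq1-\exp\Big(-\frac{(1+\psi_j)^{1-r}}{21}\Big)
\geq\frac{(1+\psi_j)^{1-r}}{42}.
\]
These events are increasing in $R\setminus Z$. By the Harris inequality
\cite[section 2.2]{G99}, the probability of (iii) is at least the last
expression raised to the power $40n/\psi_j$. As $2+20\log4+40\log42<180$, round
$j$ is good with conditional probability at least
\[
\exp\Big(-180\,n\,\frac{1+(r-1)\log(1+\psi_j)}{\psi_j}\Big).
\]
Multiplying over $j$ proves \eqref{eq:good}.

\medskip\noindent\emph{Sides.}
Assume that all rounds are good for $\pi$. The \emph{side} of a vertex is ``in''
if it belongs to $S$ and ``out'' otherwise. Call a vertex \emph{$j$-free} if it
lies in no tile marked before round $j$. We show by induction that within each
part of $\mathcal P_j$, all $j$-free vertices have the same side. This is clear
for $j=0$.

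Let $xy$ be the edge chosen in round $j$ by an unmarked active tile. A tile
marked in round $j$ or earlier lies inside one part of $\mathcal P_j$, so it
cannot contain both $x$ and $y$. It is sealed by $Z$ while $xy$ is unblocked, so
it contains neither. Thus $x$ and $y$ are $(j+1)$-free. They have the same side
because $\pi\subset Z$.

Now call a part of $\mathcal P_j$ \emph{live} if it contains $(j+1)$-free
vertices, and give it their common side. Draw an arrow from each active tile to
the part at the other end of its chosen edge. A live active tile is unmarked, so
by the last paragraph its arrow leads to a live part of the same side. Each part
has at most one outgoing arrow. Hence from any two parts that get merged, one
can reach a common part by following arrows. So live parts that get merged have
the same side, and the induction is complete.

Two facts follow. First, a vertex lying in no marked tile is out, since
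$\mathcal P_J=\{V(H)\}$ and the vertices outside $W$ are $J$-free and out.
Second, if $T$ is marked in round $j$, the vertices whose smallest marked tile
is $T$ are $j$-free, and so have a common side. We call it the side of $T$.

\medskip\noindent\emph{Decoding.}
Fix an outcome of the contraction. We bound the number of $\pi$ for which all
rounds are good, by describing each such $\pi$ to a reader who knows only the
partitions. The reader keeps a set $Y\subset\pi$ and a list of marked tiles with
their sides. Both are initially empty. The reader guesses that a vertex has the
side of the smallest listed tile containing it, and that it is out if there is
no such tile. Let $\widehat S\subset W$ be the set of vertices guessed to be in.

Suppose the guess is wrong at $x$. By the two facts above, $x$ lies in a marked
tile, the smallest such tile $T$ is not yet listed, and its side is opposite to
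the guess at $x$. So if we point to $x$ and give the level of $T$, the reader
can add $T$ and its side to the list.

The description proceeds in steps. If $o\notin\widehat S$, the guess at $o$ is
wrong and we correct it in this way. Otherwise the reader finds the first edge
leaving $\widehat S$ which is not blocked by $Y$. If $\pi$ blocks this edge, we
name one of its keys that lies in $\pi$, and it is added to $Y$. If not, its two
ends have the same side, so the guess is wrong at one of them, and we correct
it. Each step adds a new key or a new tile, so eventually $o\in\widehat S$ and
$Y$ seals $\widehat S$. At that point $Y$ is a cut-set, and $Y=\pi$ by
minimality.

This description is a word in five letters: two for naming a key, two for naming
an end of the edge (either will do for $o$), and one which is repeated $j$ times
to give the level $j$. Since $(j+1)/\psi_j\leq\sum_{i\leq j}1/\psi_i\leq\sigma$,
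the bound \eqref{eq:budget} shows that its length is at most
\[
n+\sum_{T\text{ marked}}(\operatorname{level}(T)+1)\leq n+\sigma M
\leq(1+10\sigma)n .
\]
So each outcome is good in all rounds for at most $6^{(1+10\sigma)n}$ minimal
cut-sets of size $n$. Summing \eqref{eq:good} over $\pi$, we find that their
total number is at most
$e^{180\sigma n}6^{(1+10\sigma)n}\leq e^{(2+200\sigma)n}$.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:main} and \ref{thm:general}]
It is enough to prove the bound $C^n$, by the Peierls argument. Indeed, if $o$
is open and its cluster is finite then some minimal vertex cut-set of $o$ is
closed. This has probability at most $\sum_{n\geq1}C^n(1-p)^n$, which is less
than $1$ for $p$ close to $1$.

We may assume $\psi$ is regular. To see this, put
$\varphi(n)=\min_{m\leq n}\psi(m)\sqrt{n/m}$. This function is non-decreasing,
regular and at most $\psi$, and
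\[
\frac1{\varphi(2^j)}\leq\sum_{i\leq j}\frac{2^{(i+1-j)/2}}{\psi(2^i)} .
\]
So $\varphi$ inherits either summability assumption from $\psi$. Note that a
regular function is subadditive.

For theorem \ref{thm:general}, take $H=G$ and $r=2$, the keys of an edge being
its two ends. The finite components of $H_Z$ are the finite components of
$G\setminus Z$ and the single vertices of $Z$. The union of the former is a
finite set whose boundary lies in $Z$. Hence \eqref{eq:add} holds for
$\psi/(1+\psi(1))$. Further, $\log(1+x)/x$ is decreasing, so according to
whether $\psi_j\leq(j+2)^2$ or not, $\log(1+\psi_j)/\psi_j$ is at most
$3\log(j+2)/\psi_j$ or at most $3\log(j+2)/(j+2)^2$. Thus $\sigma<\infty$, also
after multiplying $\psi$ by a constant. Minimal vertex cut-sets of $o$ are
minimal cut-sets in $H$, and the proposition applies.

For theorem \ref{thm:main} we must arrange that $r=1$. Let $H$ have vertex set
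$V(G)\cup E(G)$. For each $v\in V(G)$, join any two members of the set formed by
$v$ and the edges at $v$, and give these new edges the single key $v$. For a
finite $Z\subset V(G)$, the components of $H_Z$ are of two kinds. Each component
$K$ of $G\setminus Z$ gives a component $K'$, made of $K$ and the edges meeting
$K$. The vertices of $Z$ and the edges inside $Z$ give singletons. In
particular, minimal vertex cut-sets of $o$ in $G$ are again minimal cut-sets of
$o$ in $H$.

We need two sparsity properties of $G$, for which see the first appendix. There
are integers $d$ and $A$ such that every finite subgraph of $G$ has at most $d$
times as many edges as vertices, and such that $\sum_K|\partial K|\leq A|Z|$,
the sum being over the finite components of $G\setminus Z$. By the first
property there are at most $(d+1)|Z|$ singletons, and
$|K'|\leq(d+1)(|K|+|\partial K|)$. Subadditivity and \eqref{eq:iso} give
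\[
\psi(|K'|)\leq(d+1)\big(\psi(|K|)+\psi(1)|\partial K|\big)
\leq(d+1)(1+\psi(1))|\partial K| .
\]
By the second property, \eqref{eq:add} holds for a positive multiple of $\psi$.
For $r=1$ the condition $\sigma<\infty$ is just \eqref{eq:sum}, so the
proposition applies.
\end{proof}

\subsection*{Appendix: sparsity}

Mader \cite{M67} proved that for every $t$ there is an integer $d$ such that a
finite graph $F$ with no subdivision of $K_t$ has at most $d|V(F)|$ edges. If
$G$ has no subdivision of $K_t$, this applies to every finite $F$ of which $G$
contains a subdivision, and in particular to the finite subgraphs of $G$. A
planar graph has no subdivision of $K_5$, whatever its embedding looks like, and
this is our only use of planarity. The greedy construction which opens the next
proof is a standard device in the study of sparse graphs.

\begin{lem*}
Let $G$ contain no subdivision of $K_t$ and satisfy \eqref{eq:iso} with
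$\psi\to\infty$. Then there is an $A$ such that for every finite set of vertices
$Z$, the finite components $K$ of $G\setminus Z$ satisfy
$\sum_K|\partial K|\leq A|Z|$.
\end{lem*}

\begin{proof}
Let $P_1,\dots,P_m$ be disjoint connected sets avoiding $Z$. Build a graph $F$
on $Z$, starting with no edges, by examining the $P_i$ in turn. If
$Z\cap\partial P_i$ contains two vertices not yet adjacent in $F$, join one such
pair. The new edge is represented in $G$ by a path through $P_i$. So $G$
contains a subdivision of $F$, and $F$ has at most $d|Z|$ edges and no $K_t$. We
conclude:
\begin{itemize}
\item[($*$)] for all but at most $d|Z|$ indices $i$, the set $Z\cap\partial P_i$
is a clique of $F$, and hence has fewer than $t$ elements.
\end{itemize}

First apply ($*$) to the finite components of $G\setminus Z$. Every subgraph of
$F$ has a vertex of degree at most $2d$, so by removing such vertices one at a
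time we see that $F$ has at most $4^d|Z|$ non-empty cliques. Choose $N$ with
$\psi(N)\geq t$. No clique is the boundary of $N$ different components, since
their union would violate \eqref{eq:iso}. Hence there are at most
$(d+4^dN)|Z|$ finite components.

Next, fix a rooted spanning tree in each finite component $K$. For each
$z\in\partial K$ fix one edge from $z$ to $K$. Call this edge a \emph{pin},
carried by its end in $K$. As long as what remains of the tree carries at least
$t$ pins, find a vertex $v$, as far from the root as possible, which together
with its remaining descendants carries at least $t$ pins. Remove $v$ and these
descendants, and call them a \emph{piece} with top $v$. In the end fewer than
$t$ pins of $K$ lie outside the pieces. The pieces are disjoint and connected,
and each has at least $t$ neighbors in $Z$. By ($*$), there are at most $d|Z|$
pieces in all the components together.

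Consider a piece with top $v$ carrying $\ell$ pins. Divide the pins into groups:
each pin at $v$ is a group by itself, and the pins carried by the subtree of one
child of $v$ form a group. By the choice of $v$, no group has more than $t$
pins, so there are at least $\ell/t$ non-empty groups. Taking one pin from each,
we get at least $\ell/t$ paths through the piece from $v$ to distinct vertices
of $Z$, disjoint except at $v$. The paths from all the pieces form a subdivision
of a bipartite graph between the tops and $Z$. That graph has at most
$d(d+1)|Z|$ edges, so the pieces carry at most $td(d+1)|Z|$ pins. Since
$\sum_K|\partial K|$ is the total number of pins, we may take
$A=t(d+4^dN)+td(d+1)$.
\end{proof}

\subsection*{Appendix: two examples}

The first example imitates a series-parallel hierarchical lattice inside
$\mathbb Z^2$. The second uses hubs, that is, vertices joined to all of a long
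and fragile structure. Hubs attached to long paths were used in \cite{B26a} to
produce many cut-sets in a graph that does percolate. Here they raise the
isoperimetric profile, while being too few to help percolation.

\begin{proof}[Proof of theorem \ref{thm:sharp}(a)]
If $\psi$ is bounded, a half-line will do. Otherwise normalize $\psi(1)=1$, and
for $k\geq0$ let $j_k$ be the largest $j$ with $\psi(2^j)\leq2^k$. Since
$\psi(4n)\leq2\psi(n)$ we have $j_{k+1}\geq j_k+2$. So
\[
L_k=2^{j_k-2k}\qquad\text{and}\qquad m_k=L_{k+1}/L_k
\]
are positive integers. The terms of \eqref{eq:sum} with $j_k<j\leq j_{k+1}$ add
up to at most $(2+\log_2m_k)2^{-k}$. Therefore
\begin{equation}\label{eq:div}
\sum_k2^{-k}\log m_k=\infty,
\end{equation}
and in particular $L_k\to\infty$.

Let $G$ have vertices $(x,y)$ with $x\geq1$ and $y\geq0$, and all the horizontal
edges between them. Include the vertical edge from $(x,y-1)$ to $(x,y)$ if and
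only if $L_{i+1}$ divides $x$, where $2^i$ is the largest power of $2$ dividing
$y$. This graph is connected. A \emph{$k$-strip} is a set of rows
$a2^k\leq y<(a+1)2^k$, with $a$ an integer. A column divisible by $L_k$ meets
each $k$-strip in a vertical path of $G$. In a column not divisible by
$L_{k+1}$, no edge joins two different $k$-strips.

Let $S$ be finite and non-empty, with $b$ edges leaving it, and choose $k$ with
$2^{k-1}\leq b<2^k$. The set $S$ consists of at most $b$ maximal horizontal
intervals, since an edge leaves $S$ at the right end of each. So $S$ meets fewer
than $2^k$ rows. It follows that every column which is divisible by $L_k$ and
meets $S$ contains a vertical edge leaving $S$. There are thus at most $b$ such
columns, and each interval has fewer than $(b+1)L_k$ vertices. Hence
$|S|\leq b(b+1)L_k\leq2^{j_k}$, and
\[
\psi(|S|)\leq2^k\leq2b\leq8|\partial S| .
\]

Now consider bond percolation with $0<p<1$. A \emph{$k$-block} is the portion of
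a $k$-strip between two consecutive columns divisible by $L_{k+1}$, without the
vertical edges of those two columns. All $k$-blocks are translates of one
another. Let $q_k$ be the probability that a $k$-block has no open left-right
crossing. Clearly $0<q_k<1$. For $k\geq1$, the columns divisible by $L_k$ cut a
$k$-block into $m_k$ sections, and a path crossing a section must cross one of
the two $(k-1)$-blocks in it. These blocks are edge-disjoint, so
\[
1-q_k\leq(1-q_{k-1}^2)^{m_k}\leq e^{-a_k},\qquad\text{where }a_k=m_kq_{k-1}^2 .
\]
Suppose $a_k<1$ for all large $k$. Then $q_k\geq a_k/2$ for these $k$, that is,
\[
2^{-k}\log q_k\geq2^{-(k-1)}\log q_{k-1}+2^{-k}\log(m_k/2).
\]
By \eqref{eq:div} the left side tends to $+\infty$, which is impossible. So
$a_k\geq1$ for infinitely many $k$, and for these $m_k\geq2$.

Given a finite set $U$, take such a $k$ so large that $U$ lies in the lowest
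$k$-strip and to the left of column $L_k$. An infinite path from $U$ stays in
that strip until it reaches column $L_{k+1}$, so it crosses $m_k-1$ sections. An
open path of this kind exists with probability at most
$\exp(-(m_k-1)q_{k-1}^2)\leq e^{-1/2}$. As $U$ is arbitrary, the probability of
an infinite cluster is at most $e^{-1/2}$, and by Kolmogorov's law it is $0$.
Thus $p_c^{\rm site}\geq p_c^{\rm bond}=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sharp}(b)]
Multiplying $\psi$ by a constant, assume $\psi(n)\leq n$. For $i\geq1$ put
\[
h_i=\Big\lceil\sqrt{\log(i+1)}\,\Big\rceil,\qquad
L_i=\Big\lfloor\inf_{n\geq h_i/2}\frac{n}{\psi(n)}\Big\rfloor .
\]
Then $h_i\leq i$, and the $L_i$ are positive, non-decreasing and tend to
infinity. We build a rooted tree whose generations are grouped into consecutive
layers $B_1,B_2,\dots$. If the first generation of $B_i$ has $w_i$ vertices,
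then $B_i$ consists of $b_iL_i$ generations, where $b_i=w_i+i$. Vertices in
generations number $L_i,2L_i,\dots,b_iL_i$ of the layer have two children, and
the others have one. To obtain $G$, add for every $i$ a set of $h_i$ new
vertices, the \emph{hubs} of layer $i$, and join each of them to all of $B_i$.
The graph $G$ is locally finite, and $|B_i|\geq i\geq h_i$.

Let $S$ be finite and non-empty, and let $i$ be the last layer from which $S$
contains a vertex or a hub. Let $U$ be the set of tree vertices in $S$, and let
$U_2$ be the set of those with two children. Let $D\subset\partial S$ be the set
of children of $U$ which are not in $U$. The set $U$ has $|U|+|U_2|$ children,
so $|U_2|\leq|D|$. Descending from any vertex of $U$, in fewer than $L_i$ steps
we meet a vertex of $U_2$ or the parent of a vertex of $D$. Therefore
\[
|U|\leq L_i(|U_2|+|D|)\leq2L_i|\partial S| .
\]
If $S$ contains a hub of layer $l$ then $B_l\subset U\cup\partial S$. Since
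$h_l\leq|B_l|$, the set $S$ contains at most $|U|+|\partial S|$ hubs. Altogether
$|S|\leq5L_i|\partial S|$.

Moreover, $S\cup\partial S$ contains all of $B_i$ or all the hubs of layer $i$,
so $|S|+|\partial S|\geq h_i$. Thus either $|\partial S|\geq|S|\geq\psi(|S|)$,
or $|S|\geq h_i/2$. In the second case $L_i\leq|S|/\psi(|S|)$. In both cases
$|\partial S|\geq\psi(|S|)/5$.

Finally, consider site percolation with $p<1$. For large $i$ we have
$p^{L_i}\leq1/4$. The probability that an open path inside $B_i$ joins its first
generation to its last is then at most
\[
w_i2^{b_i}p^{b_iL_i}\leq w_i2^{-b_i}\leq2^{-i}.
\]
So almost surely only finitely many layers are crossed in this way. On the other
hand $\sum_i(1-p)^{h_i}=\infty$, so almost surely infinitely many layers have
all their hubs closed. No open path can pass through a layer which is not
crossed and whose hubs are all closed. Hence every cluster is finite, and
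$p_c=1$.
\end{proof}

\end{document}
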